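# APPROXIMATELY UNBIASED TESTS OF REGIONS WITH NONSMOOTH BOUNDARIES: THE EXACT PRICE IN POWER

Claude

*Autonomous unpublished manuscript*

In the problem of regions the null hypothesis is an arbitrary set of mean vectors. If its boundary is smooth, the multistep-multiscale bootstrap of Shimodaira (2004) reduces the bias to $O(n^{-3/2})$ with no first-order loss of power. The regions met in model selection have corners, where no useful test is exactly unbiased. We determine how nearly unbiased a test can be.

Require a fixed power at $r$ standard errors from the region. Every closed region then admits bias $\exp\{-(\pi^2/8-o(1))r^2\}$, and the constant $\pi^2/8$ is optimal. We find the exact exponent for every convex cone with linearly independent facet normals. For the complement of a polyhedral cone the exponent has order $r^4$ instead, and we find its constant for right and obtuse wedges. Accuracy of any polynomial order therefore inflates the detectable distance by a factor of order $(\log n)^{1/2}$ at a convex corner and $(\log n)^{1/4}$ at a concave one. Near a right-angled corner, the set on which all nearly unbiased tests are powerless is bounded by explicit hyperbolas. The universal upper bound extends to nonparametric models, including discrete ones, and the lower bounds extend to exponential families.

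**1. Introduction.** Suppose that three treatments with means $\mu_1,\mu_2,\mu_3$ are each observed $n$ times with independent standard normal errors, and we ask whether the first is the best. With $p=3$ and $\eta=\sqrt n\,\mu$, the vector $Y=\sqrt n\,\bar X$ satisfies

$$Y\sim N_p(\eta,I_p).\tag{1.1}$$

The first treatment is best when $\eta$ lies in the cone $\mathcal K=\{\eta_2\le\eta_1,\ \eta_3\le\eta_1\}$. To discard it, we test the null region $\mathcal K$, which has a convex corner. To declare it the winner, we test the closure of the complement of $\mathcal K$, which has a concave corner. Both are cases of the problem of regions of Efron and Tibshirani (1998), where the null hypothesis is $\eta\in\mathcal R$ for a closed set $\mathcal R$. Phylogenetic tree selection leads to cones of the same kind.

Fix a level $0<\alpha<1$. A test is a rejection probability $f(y)\in[0,1]$, with power $\beta(\eta)=E_\eta f(Y)$. It has *bias at most* $\varepsilon$ if

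$$\beta\le\alpha+\varepsilon\ \text{ on }\mathcal R,\qquad \beta\ge\alpha-\varepsilon\ \text{ off }\mathcal R.\tag{1.2}$$

In particular $|\beta-\alpha|\le\varepsilon$ on $\partial\mathcal R$. We speak of $k$th order accuracy when $\varepsilon=O(n^{-k/2})$.

For smooth boundaries, Shimodaira (2004) obtained third-order accuracy on $\partial\mathcal R$ in exponential families, and Shimodaira (2014) obtained fourth-order accuracy under (1.1). The former paper names three gaps between this theory and practice: nonsmooth boundaries, discrete data and nonparametric resampling.

The first gap is a real obstruction. Lehmann (1952) showed that the only unbiased test of a quadrant has constant power. Hirano and Porter (2012) proved a related impossibility for nondifferentiable functionals, and McCormack (2025) characterized the multinomial hypotheses having unbiased tests. Andrews (2012) showed that tests of an orthant which are exactly similar on the boundary have poor power.

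Approximate unbiasedness has been pursued nonetheless. Berger (1989) reduced the bias at concave corners. Shimodaira (2008) extended the multiscale bootstrap to cones, with a bias that decreases as the rejection region loses monotonicity. Perlman and Wu (1999) argued that such reductions give unreasonable tests. To our knowledge, none of this work says how much power a given reduction of bias must cost.

We answer that question. Fix $\beta_0\in(\alpha,1)$, and let $\varepsilon^*(\mathcal R,r)$ be the infimum of the bias over all tests whose power is at least $\beta_0$ wherever $\operatorname{dist}(\eta,\mathcal R)\ge r$. Table 1 gives the results. The lower bounds apply to all tests, hence to any bootstrap correction.

TABLE 1. *Leading terms under (1.1). Here $\lambda$ is the largest angle between facet normals and $s=\sin\min(\lambda,\pi/2)$.*

| Null region | $\log(1/\varepsilon^*)$ as $r\to\infty$ | Least $r$ for $k$th order accuracy |
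|---|---|---|
| Any closed set | at least $\pi^2r^2/8$ | at most $\frac2\pi(k\log n)^{1/2}$ |
| Convex cone, independent normals | $\pi^2r^2/(8s^2)$ | $\frac{2s}\pi(k\log n)^{1/2}$ |
| Complement of a wedge, $\lambda\le\pi/2$ | $\pi^2r^4/\{8(1+\cos\lambda)^2\}$ | $\{\frac2\pi(1+\cos\lambda)\}^{1/2}(k\log n)^{1/4}$ |
| Complement of a polyhedral cone | of order $r^4$ | of order $(k\log n)^{1/4}$ |

The proofs borrow several ideas. Extrapolation to variance $-1$ comes from Stefanski (1989) and Shimodaira (2008). The noise in Section 7.3 is a convolution of windows of Kaiser–Bessel type [Lewitt (1990)]. Representing an intersection of half-spaces by means of the products of Newman (1964) is due to Beigel, Reingold and Spielman (1995), and Sherstov (2013) showed that the resulting degree has the right order for two half-spaces. To get exact constants we use the amoeba inequality of Passare and Rullgård (2004). The matching construction imitates Harnack curves [Mikhalkin and Rullgård (2001), Kenyon and Okounkov (2006)].

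The dimension is fixed throughout. Our tests are randomized and use the geometry of $\mathcal R$, so they establish what is attainable and are not bootstrap algorithms. The exact constant for concave corners remains open for acute wedges and for three or more facets.

Sections 2 to 5 state and explain the results, Section 6 gives examples, and Section 7 contains the proofs.

**2. Arbitrary regions.** Throughout we write

$$a=\sqrt{2\log(1/\varepsilon)},\qquad \rho=2a/\pi,\qquad\text{so that}\qquad \varepsilon=e^{-a^2/2}=e^{-\pi^2\rho^2/8}.\tag{2.1}$$

Let $v(\eta)$ be the signed distance to $\partial\mathcal R$, positive outside $\mathcal R$.

THEOREM 1. *Let $\delta>0$. For all $\varepsilon$ below a threshold depending only on $p,\alpha,\delta$, every closed region has a test with bias at most $\varepsilon$ whose power is at least $1-\delta$ where $v\ge(1+\delta)\rho$, and at most $\delta$ where $v\le-(1+\delta)\rho$.*

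If the noise were bounded, exact unbiasedness would be easy: toss an $\alpha$-coin whenever the observation is within the noise bound of $\partial\mathcal R$. Applied directly to normal noise, this rule needs a band of half-width about $a$. We instead construct a noise bounded by about $\rho$ whose characteristic function stays below the normal one until both reach $\varepsilon$. The power function of the coin-tossing rule under that noise can then be reproduced under (1.1), up to an error $\varepsilon$.

**3. Convex corners.** Let

$$\mathcal K=\{\eta:\ell_j(\eta)\le0,\ j=1,\dots,m\},\qquad \ell_j(\eta)=\mathbf n_j\cdot\eta,\quad\|\mathbf n_j\|=1,$$

be a cone with nonempty interior and $m\ge2$ facets, with no redundant inequality. Let $\lambda$ be the largest angle between two normals, and $\lambda_0$ the largest angle between normals of adjacent facets. They are equal if the normals are linearly independent. Put $s=\sin\min(\lambda,\pi/2)$ and $s_0=\sin\min(\lambda_0,\pi/2)$, and let $z_\alpha=\Phi^{-1}(1-\alpha)$.

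THEOREM 2. *Let $\mathcal R=\mathcal K$.*

(a) *For every $0<\varepsilon<1$, every test with bias at most $\varepsilon$, and $0\le r\le s_0\rho$,*

$$\inf\{\beta(\eta):\operatorname{dist}(\eta,\mathcal K)\ge r\}\le\alpha+\exp\{-(\rho-r/s_0)^2/2\}.\tag{3.1}$$

(b) *For $\delta>0$ and all small $\varepsilon$, there is a test with bias at most $\varepsilon$ and power at least $1-\delta$ wherever $\operatorname{dist}(\eta,\mathcal K)\ge(1+\delta)s\rho$. Its power is also within $\delta$ of $\Phi(\ell_j(\eta)-z_\alpha)$ whenever $|\ell_j(\eta)|\le a$ and $\ell_i(\eta)\le-13a$ for all $i\ne j$.*

*In particular, if $\lambda_0=\lambda$, then $\log\{1/\varepsilon^*(\mathcal K,r)\}\sim\pi^2r^2/(8s^2)$.*

The quadrant has $s=1$, so Theorem 1 cannot be improved. Part (b) shows that the price need only be paid near the edges: along the rest of each facet the test is as powerful as the one-sided normal test.

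**4. Concave corners and the blind zone.** Replacing $f$ by $1-f$ and $\alpha$ by $1-\alpha$ exchanges $\mathcal K$ with the closure of its complement and preserves the bias. The concave problem thus asks for a test of $\mathcal K$ whose power is small at depth $r$ inside $\mathcal K$. The answer has a different order of magnitude.

THEOREM 3. *Let $\mathcal R$ be the closure of the complement of $\mathcal K$. For some $c>0$, as $r\to\infty$,*

$$cr^4\le\log\frac1{\varepsilon^*(\mathcal R,r)}\le\frac{(1+o(1))\,\pi^2r^4}{8(1+\cos\lambda_0)^2}.$$

*If $m=2$ and $\lambda\le\pi/2$, the upper bound is an asymptotic equality.*

The exponent 4 comes from the following quantitative form of Lehmann's theorem.

THEOREM 4. *Let $p=m=2$ and $\mathcal R=\mathcal K$. Fix $0<\delta<1$ and $M>0$, and let $\varepsilon\to0$.*

(a) *Uniformly over tests with bias at most $\varepsilon$, we have $\beta\to\alpha$ uniformly on the disc $\|\eta\|^2\le2(1-\delta)\rho$. Some such test has power at least $1-\delta$ at a point with $\|\eta\|^2=2(1+\delta)\rho$.*

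(b) *Let $\mathcal K$ be the negative quadrant, and consider the disc $\|\eta\|^2\le M\rho$. Uniformly over tests with bias at most $\varepsilon$, we have $\beta\to\alpha$ uniformly on the part of the disc where*

$$|\eta_1\eta_2|\le(1-\delta)\rho.$$

*On the part where $|\eta_1\eta_2|\ge(1+\delta)\rho$, a single such test has power at least $1-\delta$ outside $\mathcal K$ and at most $\delta$ inside $\mathcal K$.*

The reason is a parity obstruction. The function $\beta-\alpha$ must be nearly nonnegative in three quadrants and nearly nonpositive in the fourth. No monomial has this sign pattern, so no monomial can dominate the Taylor series on a scale where that series exceeds $\varepsilon$. We show that this forces the coefficient of $\eta_1^j\eta_2^l$ to be negligible when $jl<\rho^2/4$. After a Gaussian normalization, that monomial affects the power only near $(|\eta_1|,|\eta_2|)=(\sqrt{2j},\sqrt{2l})$, which gives the hyperbola.

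**5. Beyond the normal model.** Now let $X_1,\dots,X_n$ be independent with common law $P$ on $\mathbb R^p$, mean $\mu_P$ and covariance $\Sigma_P$. The hypothesis is $\mu_P\in\mathcal R$, and (1.2) is required for all $P$ in the model. For an integer $k\ge1$ put $\rho_n=\frac2\pi\sqrt{k\log n}$.

THEOREM 5. *Fix $0<\delta<1$.*

(a) *Let the model be any class of laws with $\Sigma_P\ge cI_p$ and uniformly bounded central moments of each order. Every closed region has a $k$th order accurate test with the following property for large $n$. If the Mahalanobis distance from $\mu_P$ to $\partial\mathcal R$ is at least $(1+\delta)\rho_n/\sqrt n$, the power is at least $1-\delta$ for $\mu_P\notin\mathcal R$ and at most $\delta$ for $\mu_P\in\mathcal R$.*

(b) *Let the model be a minimal exponential family. Near an interior parameter $\mu_0$, let $\mathcal R=\{g_1\le0,\ g_2\le0\}$, where $g_1,g_2$ are $C^\infty$, vanish at $\mu_0$ and have independent gradients there. Measure distances, and the angle $\lambda$ between the normals, in the Fisher metric at $\mu_0$. If a sequence of tests is $k$th order accurate in a neighborhood of $\mu_0$, its power tends to $\alpha$ along some alternatives at distance at least $(1-\delta)s\rho_n/\sqrt n$ from $\mathcal R$. It also tends to $\alpha$ along some points of $\mathcal R$ at squared depth at least $(1-\delta)(1+\cos\lambda)\rho_n/n$.*

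Part (a) assumes no smoothness of the boundary and no Cramér condition, so it covers lattice data. By the exchange used in Section 4, the last statement of (b) is the lower bound for concave corners.

**6. Examples.** For the hypothesis that the first of three or more means is the largest, any two normals meet at $60^\circ$. Hence $\log(1/\varepsilon^*)\sim\pi^2r^2/6$, whatever the number of means. For declaring a winner among three means, $\log(1/\varepsilon^*)\sim\pi^2r^4/18$. If power is required at a fixed distance in the $\mu$ scale, the least bias is $e^{-\Theta(n)}$ for discarding a candidate and $e^{-\Theta(n^2)}$ for declaring a winner.

For moment inequalities with a known nonsingular covariance, the inner products of the normals are the correlations. If the smallest correlation $\varrho$ is positive, the exponent is $\pi^2r^2/\{8(1-\varrho^2)\}$. Otherwise it is $\pi^2r^2/8$.

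The price grows slowly. For the quadrant with $\alpha=0.05$ and $\varepsilon=10^{-12}$, (3.1) gives an alternative at distance 2.5 with power below 0.14, whereas the one-sided normal test has power 0.80 at that distance. For $\varepsilon=10^{-3}$ the bound says nothing at distance 2.5.

**7. Asymptotic analysis.**

7.1. *Extrapolation to variance $-1$.* Limits are taken as $a\to\infty$. Constants $C,c>0$ may depend on parameters fixed earlier, but not on $a$. It suffices to prove each theorem with a fixed multiple of $\delta$ in place of $\delta$.

A *ramp from $A$ to $B$* equals 0 below $A$, equals 1 above $B$, and is linear in between. A function $F$ has *violation at most* $\varepsilon$ if $F\le\varepsilon$ on $\mathcal R$ and $F\ge-\varepsilon$ off $\mathcal R$. For any test, $F=\beta-\alpha$ extends to an entire function with

$$|F(\eta+i\nu)|\le e^{\|\nu\|^2/2},\tag{7.1}$$

as one sees by taking the modulus of the normal density. For the converse, call a family of entire functions $F=F_a$, real on $\mathbb R^p$, *tame* if $|F(\eta+i\nu)|\le Ce^{\theta\|\nu\|^2/2}$ for a fixed $\theta<1$.

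LEMMA 1. *For tame $F$ put $F^\circ(y)=EF(y+iZ)$, with $Z\sim N_p(0,I_p)$. Then $F^\circ$ is real and bounded, and $E_\eta F^\circ(Y)=F(\eta)$. If $\sup_y|F(y+i\nu)-h(y)|\to0$ for each $\nu$, then $\sup|F^\circ-h|\to0$.*

PROOF. Reality follows from the symmetry of $Z$. For an independent copy $Z'$, the law of $Z'+iZ$ is invariant under multiplication by $e^{it}$. The mean value property therefore gives $EF(\eta+Z'+iZ)=F(\eta)$. The last assertion is dominated convergence. ∎

Call $g=g_a$ a *score* if $-\alpha-o(1)\le g\le1-\alpha+o(1)$ uniformly. Then $\alpha+(1-\delta)g$ is a test for large $a$, and its bias is at most the violation of $E_\eta g(Y)$.

7.2. *Continuation along a facet.*

LEMMA 2. *Let $F$ be entire on $\mathbb C$, satisfy (7.1), and have $|F|\le\varepsilon$ on $(-\infty,0]$. Then*

$$|F(x)|\le e^{-(\rho-x)^2/2},\qquad 0\le x\le\rho.$$

*For large $a$ this holds with an extra factor 3 if $F$ is only holomorphic on $|z|\le a^2$ and satisfies both bounds there with an extra factor 2.*

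PROOF. On $\operatorname{Re}w>0$ define

$$q(w)=w\operatorname{arccot}w=\frac w{2i}\log\frac{w+i}{w-i},\qquad z(w)=\rho\{1-q(w)\}.$$

The imaginary part of $z$ is bounded, so $F\circ z$ is bounded. At a boundary point $w=i\xi$ with $|\xi|>1$, we have $q=\frac\xi2\log\frac{\xi+1}{\xi-1}\ge1$, so $z\le0$. For $|\xi|<1$ we have $\operatorname{Im}z=-a\xi$. Poisson's inequality gives, for $\tau>0$,

$$\log|F(z(\tau))|\le\frac{a^2}{2\pi}\int\frac{\tau\,(\xi^21_{|\xi|<1}-1_{|\xi|>1})}{\tau^2+\xi^2}\,d\xi=-\frac{a^2}\pi H(\tau),$$

where $H(\tau)=\tau^2\operatorname{arccot}\tau+\arctan\tau-\tau$. On $(0,\infty)$ the function $q$ increases from 0 to 1, and $q\le\pi\tau/2$. Hence $H'=2\tau q'\ge4qq'/\pi$, so $H\ge2q^2/\pi$. The right side is thus at most $-\rho^2q^2/2=-(\rho-z(\tau))^2/2$.

For the local version, remove from the half-plane the discs of radius $e^{-a}$ about $\pm i$. On the remainder $|z(w)|<a^2$. On the two new arcs, $\log|F\circ z|$ exceeds the Poisson integral by $O(a^2)$ at most, and their harmonic measure at $\tau$ is $O(e^{-a})$. ∎

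PROOF OF THEOREM 2(a). Let facets 1 and 2 be adjacent, with angle $\lambda_0$. Take $\eta_0$ in the relative interior of their intersection, so that $\ell_j(\eta_0)<0$ for $j>2$. By (7.1) and Montel's theorem, along a sequence $t\to\infty$,

$$\beta(t\eta_0+z)-\alpha\longrightarrow F(z).\tag{7.2}$$

The limit satisfies (7.1) and has violation at most $\varepsilon$ for the wedge $\{\ell_1\le0,\ \ell_2\le0\}$.

Let $\mathbf e$ be the unit vector in the span of $\mathbf n_1,\mathbf n_2$ with $\ell_1(\mathbf e)=0$ and $\ell_2(\mathbf e)>0$. For $x\le0$ the point $x\mathbf e$ is on the boundary of the wedge. For $x>0$ it is at distance $s_0x$ from the wedge, so $t\eta_0+x\mathbf e$ is at distance at least $s_0x$ from $\mathcal K$. Apply Lemma 2 to $F(x\mathbf e)$ at $x=r/s_0$. ∎

7.3. *Bounded noise.* Write $\hat u(\xi)=\int e^{i\xi\cdot x}u(x)\,dx$. We use the elementary bound

$$(1+\|x\|)^{p+2}|u(x)|\le C\sum_{|l|\le p+2}\|\partial^l\hat u\|_{L^1}.\tag{7.3}$$

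LEMMA 3. *For $\delta>0$ and large $a$ there are a probability density $\kappa$, supported in the ball of radius $(1+\delta)\rho$, and an entire function $\tilde\kappa$, real on $\mathbb R^p$, such that*

$$\|\kappa-\tilde\kappa\|_{L^1}\le\varepsilon^{1+c},\qquad |\tilde\kappa(\eta+i\nu)|\le C(1+\|\eta\|)^{-p-2}e^{\theta\|\nu\|^2/2},$$

*with a fixed $\theta<1$. The transform $\hat{\tilde\kappa}$ equals 1 at 0 and vanishes for $\|\xi\|\ge a+1$. Its derivatives of order at most $p+2$ are $O(e^{-(1+c)\|\xi\|^2/2})$.*

PROOF. Fix a large integer $J$. For $b>0$ let $(U,U_0)\in\mathbb R^p\times\mathbb R$ be distributed on the unit sphere with density proportional to $\exp(b^2U_0/J)$, and put $X_b=bU/J$. Then $\|X_b\|\le b/J$, and each moment of $X_b$ is bounded in $b$. With $t=\|\xi\|$,

$$Ee^{i\xi\cdot X_b}=\frac{A\big(b\sqrt{b^2-t^2}/J\big)}{A(b^2/J)},$$

where $A(x)$ is the uniform average of $e^{xU_0}$ over the sphere. We have $A(x)\asymp e^x(1+x)^{-p/2}$ for $x\ge0$, and $|A|\le1$ on the imaginary axis. So the characteristic function is at most $e^{-\Omega_b(t)/J}$ in modulus, where

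$$\Omega_b(t)=b^2-b\sqrt{(b^2-t^2)_+},$$

up to a factor that is bounded for $t\le b/2$ and is $O((1+b)^p)$ in general.

Let $X$ be the sum of independent variables $X_{b_j}$ with $b_j=a\sin(\pi j/2J)$, $1\le j\le J$. Then $\|X\|\le\rho+a/J$. Substituting $u=a\cos\phi$ in the second term of $\Omega$ gives

$$\frac2\pi\int_0^{\pi/2}\Omega_{a\sin\phi}(t)\,d\phi=\frac{a^2}2-\frac2\pi\int_0^a\sqrt{(a^2-t^2-u^2)_+}\,du=\tfrac12\min(t,a)^2.$$

As a function of $b\in[0,a]$, $\Omega_b(t)$ is unimodal with values in $[0,\min(t,a)^2]$. The average of the $\Omega_{b_j}(t)$ is therefore within $2\min(t,a)^2/J$ of this integral.

Each term in a derivative of order at most $p+2$ of the characteristic function of $X$ leaves all but $p+2$ factors undifferentiated. The powers of $a$ occur only for $t\ge b_1/2$, where they can be absorbed in the exponent. All these derivatives are thus bounded by

$$C\exp\Big\{-\Big(\frac12-\frac{p+5}J\Big)\min(t,a)^2\Big\}.$$

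Now replace $a$ by $(1+\gamma)a$, multiply $X$ by $1+\gamma$, and add an independent variable with a fixed smooth radial density on the unit ball. For small $\gamma$ and large $J$, the resulting density $\kappa$ has the required support, and

$$|\partial^l\hat\kappa(\xi)|\le C(1+t)^{-p-1}\exp\{-(1+\gamma)\min(t,a)^2/2\},\qquad |l|\le p+2.$$

Put $\hat{\tilde\kappa}=\chi\hat\kappa$, where $\chi$ is a radial cutoff with bounded derivatives, equal to 1 for $t\le a$ and to 0 for $t\ge a+1$. The statements about $\hat{\tilde\kappa}$ follow. The other two follow by applying (7.3) to the transforms $(1-\chi)\hat\kappa$ and $e^{\xi\cdot\nu}\chi\hat\kappa$. ∎

Since $\int\tilde\kappa(\eta+i\nu)\,d\eta=1$, Lemma 3 has the following consequence. If $h$ is uniformly bounded with Lipschitz constant $o(1)$, then $\tilde\kappa*h$ is tame, and for each $\nu$

$$\sup_y|(\tilde\kappa*h)(y+i\nu)-h(y)|\to0.\tag{7.4}$$

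PROOF OF THEOREM 1. Put $\rho_1=(1+\delta)\rho$ and $\rho_2=(1+2\delta)\rho$, and let $\chi$ be the ramp from $\rho_1$ to $\rho_2$. Define

$$h=(1-\alpha)\chi(v)-\alpha\chi(-v).$$

By the support of $\kappa$, the function $\kappa*h$ is nonpositive on $\mathcal R$ and nonnegative elsewhere. So $F=\tilde\kappa*h$ has violation at most $\varepsilon^{1+c}$. By (7.4) and Lemma 1, both $F$ and $F^\circ$ equal $h+o(1)$, uniformly in the point and in $\mathcal R$. Hence $F^\circ$ is a score, and its test has the required power where $|v|\ge\rho_2$. ∎

7.4. *Convex cones.* Fix $\omega\in(0,1)$ with $\{(1+\omega)/(1-\omega)\}^2\ge2m$.

LEMMA 4. *For $\delta>0$ there are entire functions $\psi=\psi_a$, nonnegative on $\mathbb R$, with $|\psi(t+iy)|\le Ce^{C|y|}$ and*

$$\psi(-t)\le\psi(t),\qquad \psi(-t)\le\frac{\psi(t)}{2m}+\varepsilon^2\qquad(t\ge0).$$

*Moreover $\psi(t+iy)-1_{t>0}\to0$ for each $y$, uniformly in $|t|\ge\delta a$.*

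PROOF. Let $\phi_1(t)=\int_{-\infty}^t\sin^2u/(\pi u^2)\,du$, and fix $T$ with $\phi_1(T)\ge2m\,\phi_1(-T)$. Choose an integer $L\asymp a$ with $\omega^{L(L-1)}\le\varepsilon^2$. Let $\phi_2(t)$ be the probability of at least $L$ successes in $4L$ trials with success probability $1-(\sin x/x)^2$, where $x=4t/(\delta a)$.

The function $\phi_2$ is even and entire, has exponential type $O(1)$, and vanishes to order $2L$ at 0. It tends to 1 uniformly on $|t|\ge\delta a/2$. On $|t|\le T$, for large $a$, we have $\phi_2(t)\le16^L(x^2/3)^L\le(t/2T)^{2L}$. Put

$$\psi(t)=\phi_1(t)\,\phi_2(t)\prod_{j=0}^{L-1}(1+T\omega^j/t)^2.$$

This is entire, of type $O(1)$, and uniformly bounded on $\mathbb R$. The Phragmén–Lindelöf theorem gives the growth bound. The limit holds on the real set $|t|\ge\delta a/2$, and Vitali's theorem, applied to translates, extends it to $t+iy$.

Each factor is at least as large at $t>0$ as at $-t$. For $t\ge T$, the factor $\phi_1$ supplies the ratio $2m$. For $T\omega^{L-1}\le t\le T$, the factor with $T\omega^j\in[\omega t,t]$ supplies it. For smaller $|t|$ we have $\psi\le\omega^{L(L-1)}\le\varepsilon^2$. ∎

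For a nonempty set $I$ of indices put

$$S_I=\prod_{j\in I}\{\psi(\ell_j)+\psi(-\ell_j)\}-2\prod_{j\in I}\psi(-\ell_j).\tag{7.5}$$

Then $S_I\ge0$ wherever $\ell_j\ge0$ for some $j\in I$. On $\mathcal K$ we have $S_I\le C\varepsilon^2$, because $(1+1/2m)^m<2$.

PROOF OF THEOREM 2(b). Write $D(x)=\operatorname{dist}(x,\mathcal K)$, and let $h_0$ be the ramp in $D$ from $\rho_1$ to $\rho_2$. If $s=1$, put $h=h_0$ and all $h_I=0$.

If $s<1$, take $\delta$ small. Let $h$ be the ramp in $D$ from $s\rho_2+2\delta a$ to $s\rho_2+3\delta a$, and let $\chi_j$ be the ramp in $|\ell_j|$ from $\delta a$ to $2\delta a$. Put

$$h_I=(h-h_0)\prod_{j\in I}\chi_j\prod_{j\notin I}(1-\chi_j),\qquad\text{so that}\qquad h=h_0+\sum_Ih_I.$$

Suppose $h_I(x)>0$. Let $\mathbf n$ be the unit vector pointing to $x$ from its nearest point in $\mathcal K$. It is a nonnegative combination of the $\mathbf n_j$, with total weight between 1 and $(\cos\lambda)^{-1/2}$. This has two consequences.

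First, $\max_j\ell_j(x)\ge D(x)\sqrt{\cos\lambda}>2\delta a$. So some $j\in I$ has $\ell_j(x)>0$, and $S_I(x+i\nu)\to1$ uniformly over such $x$.

Second, $\mathbf n\cdot\mathbf n_j\ge\cos\lambda$ for every $j$. If $j\notin I$ and $x'$ lies on facet $j$, then

$$s\rho_2+2\delta a<D(x)\le\mathbf n\cdot(x-x')\le|\ell_j(x)|+s\|x-x'\|,$$

so $\|x-x'\|>\rho_2$. The ball of radius $\rho_2$ about $x$ meets $\mathcal K$, and a segment in that ball can leave $\mathcal K$ only through a facet in $I$. Hence every point of the ball outside $\mathcal K$ has $\ell_j>0$ for some $j\in I$, and $S_I\ge0$ there.

It follows that $\kappa*h_0+\sum_IS_I\cdot(\kappa*h_I)$ has violation $O(\varepsilon^2)$. The tame function

$$F=\tilde\kappa*h_0+\sum_IS_I\cdot(\tilde\kappa*h_I)$$

therefore has violation $O(\varepsilon^{1+c})$. By (7.4) and Lemma 1, $F^\circ=h+o(1)$. The score $(1-\alpha)F^\circ$ proves the first assertion.

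To obtain the second, let $\pi_j$ be the projection onto $\{\ell_j=0\}$. Let $u_j(y)$ be the ramp in $\min_{i\ne j}\{-\ell_i(\pi_jy)\}$ from $10a$ to $11a$. Let $1-u_j'(y)$ be the ramp in $|\ell_j(y)|$ from $4a$ to $5a$. Put

$$w_j=u_ju_j',\qquad T_j=w_j\,(1_{\ell_j>z_\alpha}-\alpha).$$

Where $w_j>0$, all other $\ell_i$ are below $-5a$. So at most one $w_j$ is positive at any point.

We check that $E_\eta T_j(Y)$ has violation $O(\varepsilon^2)$. If $\ell_i(\eta)\ge0$ for some $i\ne j$, its modulus is at most $\Phi(-5a)$. Otherwise $\eta\in\mathcal K$ exactly when $\ell_j(\eta)\le0$. By independence the expectation is then $E_\eta u_j$ times $E_\eta[u_j'(1_{\ell_j>z_\alpha}-\alpha)]$. For $|\ell_j(\eta)|\le2a$, the last factor is $\Phi(\ell_j(\eta)-z_\alpha)-\alpha+O(\varepsilon^2)$. For larger $|\ell_j(\eta)|$, its integrand has the wrong sign with probability $O(\varepsilon^2)$.

Now form $F$ as before, after multiplying $h_0$ and every $h_I$ by $1-\sum_jw_j$. Then

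$$g=(1-\alpha)F^\circ+\sum_jT_j=(1-\alpha)h\Big(1-\sum_jw_j\Big)+\sum_jT_j+o(1)$$

is a score whose expectation has violation $O(\varepsilon^{1+c})$. Where $h=1$ and $w_j>0$, we have $\ell_j=D>z_\alpha$. So $g=1-\alpha+o(1)$ wherever $h=1$, which preserves the first assertion. At the points in the second assertion, $w_j(Y)=1$ with probability tending to 1. ∎

7.5. *Taylor coefficients at a corner.* Let $P\ne0$ be a polynomial in two complex variables. Its *Ronkin function* at $t\in\mathbb R^2$ is the mean of $\log|P|$ over the torus $|x|=e^{t_1}$, $|y|=e^{t_2}$, and is convex in $t$. Its *amoeba* is the set of $t$ whose torus contains a zero of $P$. The Monge–Ampère measure of a convex function assigns to a set the area of its image under the subgradient. We use three known facts.

(i) The Monge–Ampère measure of the Ronkin function is at least $\pi^{-2}$ times Lebesgue measure on the amoeba [Passare and Rullgård (2004); Corollary 1 of Mikhalkin and Rullgård (2001)].

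(ii) Monge–Ampère measures converge weakly when convex functions converge locally uniformly [Gutiérrez (2001), Chapter 1].

(iii) If $P$ has degree at most $D$ in each variable, the modulus of each of its terms on a torus is at most $4^D$ times the exponential of the Ronkin function [Mahler (1962)].

The extremal function of our problem is defined on the negative quadrant by

$$V(q)=W(q_1q_2),\qquad W(t)=-\frac1\pi\int_0^{\min(t,1)}\sqrt{\frac{1-u}u}\,du.\tag{7.6}$$

Where $t=q_1q_2<1$, we have $V_{11}>0$ and $\det\nabla^2V=-(tW'^2)'=\pi^{-2}$. Where $t\ge1$, we have $V=-1/2$. The function $V$ is $C^1$ in the open quadrant, hence convex, and it vanishes on the axes. Also $W(t)\sim-2\sqrt t/\pi$ as $t\to0$.

LEMMA 5. *Let $G=\sum c_{jl}x^jy^l$ have real coefficients and be bounded by $C$ on the unit bidisc. Suppose that $G\le C\varepsilon$ on $(-1,0]^2$, and $G\ge-C\varepsilon$ on the rest of $(-1,1)^2$. For $\delta,M>0$ there is $c>0$ such that, for large $a$,*

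$$|c_{jl}|\le e^{-ca^2}\qquad\text{whenever }j,l\le Ma\text{ and }jl\le(1-\delta)\rho^2/4.$$

PROOF. Note that $\rho^2/4=a^2/\pi^2$. If the lemma fails, then along a sequence $a\to\infty$ there are coefficients with $|c_{jl}|\ge e^{-o(a^2)}$ and $(j,l)/a\to\xi$, where $\xi_1\xi_2<\pi^{-2}$.

*Step 1: a limiting Ronkin function.* Fix $0<\gamma<1$, and put $B=M+1/\gamma$ and $Q=(-\infty,-\gamma]^2$. Let $P$ be the truncation of $G$ to degree $D=\lceil Ba\rceil$ in each variable. For $q\in Q$ we have $|G-P|\le Ce^{-a^2}$ on the torus with radii $e^{aq_1},e^{aq_2}$.

Let $N_a(q)$ be $a^{-2}$ times the Ronkin function of $P$ at $aq$. By (iii) and the triangle inequality, uniformly in $q$,

$$N_a(q)=\max_{j,l\le D}\{a^{-2}\log|c_{jl}|+(jq_1+lq_2)/a\}+O(1/a).$$

A subsequence therefore converges locally uniformly to a convex function $N$ with subgradients in $[0,B]^2$. It satisfies $\xi\cdot q\le N(q)\le0$ on $Q$.

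*Step 2: the real values are rarely small.* Let $A\neq0$ be a polynomial in one variable of degree at most $D$, with nonzero roots $x_h$. By Jensen's formula, the mean of $\log|A|$ on $|x|=e^t$ exceeds $\log|A(\pm e^t)|$ by at most

$$\sum_h-\log\big(1-e^{-|t-\log|x_h||}\big).$$

The integral of this sum over $t\in\mathbb R$ is at most $\pi^2D/3$. Apply this in each variable in turn. For every bounded square and each choice of signs, we get

$$\int\big(N_a(q)-a^{-2}\log|P(\pm e^{aq_1},\pm e^{aq_2})|\big)_+\,dq=O(a^{-2}).$$

Let $E$ be a compact subset of $Q\cap\{N>-1/2\}$. Outside a subset of $E$ of area $o(1)$, all four real values of $P$ exceed $\varepsilon^{1-c}$ in modulus. By the hypothesis on $G$, exactly one of them is negative.

*Step 3: parity.* Suppose $P$ has no zero on the torus with radii $x_0,y_0$. The winding number $w$ of $x\mapsto P(x,y)$ around $|x|=x_0$ is then the same for $y=y_0$ and $y=-y_0$. Since the coefficients are real, the argument changes by $\pi w$ along the upper semicircle. So both ratios $P(-x_0,\pm y_0)/P(x_0,\pm y_0)$ have sign $(-1)^w$, and the product of the four real values is positive.

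Thus $aq$ lies in the amoeba for all $q\in E$ outside a set of area $o(1)$. The scaling that defines $N_a$ preserves Monge–Ampère densities. By (i) and (ii), the Monge–Ampère measure of $N$ is at least $\pi^{-2}$ times Lebesgue measure on $Q\cap\{N>-1/2\}$. In particular, this set has area at most $\pi^2B^2$.

*Step 4: comparison.* On $Q$ put $V_\gamma(q)=(1-\gamma)V(q_1+\gamma,q_2+\gamma)$, and let $U=\{N>V_\gamma\}$. This set is open, since $V_\gamma=0\ge N$ on $\partial Q$. On $U$ we have $N>-(1-\gamma)/2$. Since $N$ is Lipschitz, each point of $U$ is a corner of a square of fixed size contained in $Q\cap\{N>-1/2\}$. That set has finite area, so $U$ is bounded, and $N=V_\gamma$ on $\partial U$.

A supporting plane of $N$ at a point of $U$ can be lowered until it supports $V_\gamma$ at a point of $U$. So the subgradient image of $U$ under $N$ lies in its image under $V_\gamma$, which gives

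$$|U|/\pi^2\le(1-\gamma)^2|U|/\pi^2.$$

Hence $U$ is empty, and $\xi\cdot q\le V_\gamma(q)$ on $Q$. Let $\gamma\to0$, and then let $q\to0$ along rays. We obtain $\xi_1u_1+\xi_2u_2\ge2\sqrt{u_1u_2}/\pi$ for all $u_1,u_2>0$. This means $\xi_1\xi_2\ge\pi^{-2}$, a contradiction. ∎

PROOF OF THE IMPOSSIBILITY STATEMENTS IN THEOREMS 3 AND 4. Let $F$ satisfy (7.1) on $\mathbb C^2$ and have violation at most $\varepsilon$ for a wedge. Put $G(z)=F(z)e^{z\cdot z/4}$, so that $|G(z)|\le e^{\|z\|^2/4}$. Lemma 5 applies in the coordinates $(x,y)=(\ell_1,\ell_2)$.

For Theorem 4(a), let $\|\eta\|^2\le2(1-\delta)\rho$. Terms of total degree $d\le(1-\delta/2)\rho$ have $jl\le d^2/4$, and together they contribute at most $e^{-ca^2+O(a\log a)}$ to $G(\eta)$. For $t>1$, Cauchy's estimate bounds the homogeneous part of degree $d$ by $t^{-d}e^{t^2\|\eta\|^2/4}$. The higher degrees therefore contribute to $F(\eta)$ at most

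$$C_t\exp\{(t^2-1)(1-\delta)\rho/2-(1-\delta/2)\rho\log t\}.$$

This tends to 0 for a fixed $t$ close to 1.

For Theorem 4(b), use

$$|c_{jl}\eta_1^j\eta_2^l|\le t_1^{-j}t_2^{-l}\exp\{(t_1^2\eta_1^2+t_2^2\eta_2^2)/4\}.$$

Fix a small $\gamma>0$. Take $t_2=1+1/a$, and $t_1>1$ fixed and close to 1. Then the terms with $j>\eta_1^2/2+\gamma\rho$ contribute $O(ae^{-c\rho})$ to $F(\eta)$. The same holds for the terms with $l>\eta_2^2/2+\gamma\rho$. The remaining terms have

$$jl\le\{(1-\delta)^2/4+\gamma M/2+\gamma^2\}\rho^2,$$

and are negligible by Lemma 5.

For Theorem 3, apply the argument for Theorem 4(a) to the limit (7.2), restricted to the span of $\mathbf n_1,\mathbf n_2$. The point of the inner bisector with $\|\eta\|^2=2(1-\delta)\rho$ has squared depth $(1-\delta)(1+\cos\lambda_0)\rho$. A test with bias at most $\varepsilon$ and the required power must therefore have $r^2\ge(1-\delta)(1+\cos\lambda_0)\rho$ when $\varepsilon$ is small. By (2.1), this is the stated upper bound. ∎

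7.6. *Sign polynomials.* Let $d=(d_1,\dots,d_m)$ with $d_j\asymp a$, and put $\Lambda(x)=\exp\sum_jd_j(|x_j|^2-1)/2$. A family of real polynomials $P=P_a$ is a *sign polynomial of index $d$* if the following hold.

(P1) $|P(e^{u_1},\dots,e^{u_m})|\le C\exp(d\cdot\operatorname{Re}u+C\|\operatorname{Re}u\|^2)$ for all $u\in\mathbb C^m$.

(P2) $P(-1,\dots,-1)\le-c$, and $P(\sigma)\ge c$ at every other $\sigma\in\{\pm1\}^m$.

(P3) $P\le\varepsilon^{1+c}\Lambda$ on $(-\infty,0]^m$, and $P\ge-\varepsilon^{1+c}\Lambda$ on the rest of $\mathbb R^m$.

Condition (P1) implies $|P|\le C\Lambda$ on $\mathbb C^m$ for large $a$. Indeed, the maximum principle lets us replace $|x_j|$ by $\max(|x_j|,1/e)$, and $(e^{2u}-1)/2-u\ge cu^2$ for $u\ge-1$.

LEMMA 6. *Take finitely many sign polynomials and $\delta>0$. Let $A$ be the set of $\mu\in\mathbb R^p$ such that all $\ell_j(\mu)\neq0$ and, for the index of one of these polynomials,*

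$$B_\mu=\sum_j\frac{d_j\,\mathbf n_j\mathbf n_j^{T}}{\ell_j(\mu)^2}\le\Big(\frac12-\delta\Big)I_p.$$

*For large $a$ there is a test of $\mathcal K$ with bias at most $\varepsilon$ and the following property. If the ball of radius $\delta\sqrt\rho$ about $\eta$ lies in $A$, the power is at least $1-\delta$ for $\eta\notin\mathcal K$ and at most $\delta$ for $\eta\in\mathcal K$.*

PROOF. Put $\theta=1-\delta$. For $\mu\in A$ take the first suitable polynomial $P$. Let $\sigma_j$ be the sign of $\ell_j(\mu)$, let $x_j=\ell_j(\mu+z)/|\ell_j(\mu)|$, and define

$$F_\mu(\mu+z)=\frac{P(x)}{P(\sigma)}\exp\Big\{-\sum_jd_j\frac{\ell_j(z)}{\ell_j(\mu)}-\frac12z^T(\theta I_p-B_\mu)z\Big\}.$$

For $z=\eta+i\nu$, the modulus of the exponential, multiplied by $\Lambda(x)$, equals

$$\exp\{-\eta^T(\theta I_p-2B_\mu)\eta/2+\theta\|\nu\|^2/2\}\le\exp\{-\delta\|\eta\|^2/2+\theta\|\nu\|^2/2\}.\tag{7.7}$$

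Write $x_j=\sigma_je^{u_j}$. For fixed $z$ we have $u\to0$, since $\ell_j(\mu)^2\ge2d_j$. By (P1) and (P2), the functions $e^{-d\cdot u}P(x)/P(\sigma)$ are uniformly bounded and holomorphic near $u=0$, so they tend to 1. Also

$$d\cdot u=\sum_jd_j\ell_j(z)/\ell_j(\mu)-z^TB_\mu z/2+o(1).$$

Hence $F_\mu(\mu+z)\to e^{-\theta z\cdot z/2}$, uniformly in $\mu\in A$.

Let $h$ equal $-\alpha$ on $A\cap\mathcal K$, $1-\alpha$ on $A\setminus\mathcal K$, and 0 elsewhere. Put

$$F=(\theta/2\pi)^{p/2}\int_Ah(\mu)F_\mu\,d\mu.$$

By (7.7), $F$ is tame. Since $h(\mu)/P(\sigma)\ge0$, (P3) and (7.7) show that $F$ has violation $O(\varepsilon^{1+c})$.

Let $F_0$ be the convolution of $h$ with $N_p(0,\theta^{-1}I_p)$. Dominated convergence gives $\sup_y|(F-F_0)(y+i\nu)|\to0$ for each $\nu$, so $F^\circ=F_0^\circ+o(1)$ by Lemma 1. But $F_0^\circ$ is the convolution of $h$ with $N_p(0,(\theta^{-1}-1)I_p)$, and takes values in $[-\alpha,1-\alpha]$. So $F^\circ$ is a score with expectation $F_0+o(1)$, which gives the stated power. ∎

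LEMMA 7. (a) *For each $m$ there is a sign polynomial with all $d_j$ equal and of order $a$.*

(b) *For $m=2$ and any $\xi_1,\xi_2>0$ with $\xi_1\xi_2>\pi^{-2}$, there is a sign polynomial of index $a\xi$.*

PROOF OF (a). With $\omega$ as in Section 7.4, let

$$\psi(t)=\prod_{|j|\le L}\Big(\frac{t+\omega^j}{1+\omega^j}\Big)^2,$$

and define $P$ by (7.5), with all indices included and $x_j$ in place of $\ell_j$. The function $\log\psi(e^u)$ vanishes at 0, has slope $2L+1$ there, and has second derivative bounded uniformly in $L$. Since $|\psi(t)|\le\psi(|t|)$, (P1) holds with $d_j=2L+1$. The values $\psi(1)=1$ and $\psi(-1)=0$ give (P2).

As in Section 7.4, $P\ge0$ if some $x_j\ge0$, and $P\le0$ if every $-x_j$ lies in $[\omega^L,\omega^{-L}]$. For $|t|<\omega^L$ we have $\psi(|t|)\le4^L\omega^{L(L+1)}$. For $|t|>\omega^{-L}$ we have $\psi(|t|)\le|t|^{4L+2}$. If some $|x_j|$ is in either range, it follows that $|P|\le e^{-cL^2}\Lambda$. Taking $L$ to be a large multiple of $a$ gives (P3).

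PROOF OF (b). We first show that, for positive definite $H$ with $\det H<\pi^2$ and all $w\in\mathbb R^2$,

$$\Theta_H(w)=\sum_{j\in\mathbb Z^2}(-1)^{j_1j_2}e^{-(j-w)^TH(j-w)/2}>0.\tag{7.8}$$

If $\det H=\pi^2$, write $u^THu=\pi\tau u_1^2+\pi(u_2+\varsigma u_1)^2/\tau$. Apply Poisson summation in $j_2$, with dual variable $l$, and put $h=j_1-l$. The double sum over $h$ and $l$ factors, giving the classical theta identity

$$\Theta_H(w)=\sqrt{2\tau}\,\Big|\sum_{h\in\mathbb Z}\exp\{-\pi(\tau+i\varsigma)(h-w_1/2)^2+\pi iw_2h\}\Big|^2.$$

This is nonnegative and not identically zero. If $\det H<\pi^2$, then $\Theta_H$ is a convolution of such a function with a positive Gaussian, which proves (7.8).

Now insert a factor $\sigma_1^{j_1}\sigma_2^{j_2}$ in (7.8). Shifting $j$ shows that the sum stays positive for $\sigma=(1,-1)$ and $(-1,1)$, and becomes negative for $\sigma=(-1,-1)$. This is the required sign pattern.

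Choose $b_1,b_2>0$ with $b_2/b_1=\xi_1/\xi_2$ and $t=b_1b_2$ small. For $q<b$ put

$$N(q)=\Gamma\{V(q-b)-V(-b)\},\qquad \Gamma=\pi\sqrt{\xi_1\xi_2/(1-t)}>1.$$

By (7.6), $N(0)=0$ and $\nabla N(0)=\xi$. For small $t$ we have $\inf N<-1/2$, so we may fix $L$ with $\inf N<-L<-1/2$. The set

$$E=\{q\le b/2:N(q)\ge-L\}$$

is compact and contains 0. On the open set $O=\{N>\inf N\}\supset E$, the function $N$ is smooth with $\det\nabla^2N=\Gamma^2/\pi^2$, and $\nabla N$ maps $O$ diffeomorphically into the positive quadrant.

Let $N^*$ be the Legendre transform of $N$. On $\nabla N(O)$ it is smooth, with $\det\nabla^2N^*=\pi^2/\Gamma^2<\pi^2$. Let $\Delta\subset\nabla N(O)$ be a compact neighborhood of $\nabla N(E)$, and define

$$P(x)=\sum_{j\in\mathbb Z^2\cap a\Delta}(-1)^{j_1j_2}e^{-a^2N^*(j/a)}x_1^{j_1}x_2^{j_2}.$$

At $|x_1|=e^{aq_1}$, $|x_2|=e^{aq_2}$, the $j$th term has modulus $\exp[a^2\{N(q)-R(j/a,q)\}]$, where

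$$R(\zeta,q)=N^*(\zeta)+N(q)-\zeta\cdot q\ge0.$$

By compactness and strict convexity, $R(\zeta,q)\ge c\|\zeta-\nabla N(q)\|^2$ on $\Delta\times E$. At $q=0$ this gives $a^2N^*(j/a)\ge c\|j-a\xi\|^2$, and summing over $j$ proves (P1).

Taylor's formula and the same bound show, uniformly on $E$, that $e^{-a^2N(q)}P(\sigma_1e^{aq_1},\sigma_2e^{aq_2})$ differs by $o(1)$ from the sum (7.8) with the factor $\sigma_1^{j_1}\sigma_2^{j_2}$ inserted. Here $w=a\nabla N(q)$ and $H=\nabla^2N^*(\nabla N(q))$. These sums are periodic in $w$, and $H$ ranges over a compact set, so they are bounded away from 0. Thus $P$ has the correct sign for $q\in E$, and $q=0$ gives (P2).

For other $q\le b/2$ we have $|P|\le Ca^2e^{-La^2}\le\varepsilon^{1+c}\Lambda$, because $\Lambda\ge e^{-Ca}$. In the remaining case some $|x_j|>e^{ca}$, and then $|P|\le Ca^2\max_j|x_j|^{Ca}\le\varepsilon^2\Lambda$. The coordinate axes are covered by continuity. This proves (P3). ∎

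PROOF OF THE EXISTENCE STATEMENTS IN THEOREMS 3 AND 4. With the polynomial of Lemma 7(a), we have $B_\mu\le I_p/4$ whenever $\min_j\ell_j(\mu)^2\ge Ca$. Lemma 6 then gives small power inside $\mathcal K$ at depth $C\sqrt a$. Hence $\log(1/\varepsilon^*)\ge cr^4$ in Theorem 3.

For $m=2$, use Lemma 7(b) with $d_1=d_2=(1+\delta)\rho/2$. The largest eigenvalue of $\mathbf n_1\mathbf n_1^T+\mathbf n_2\mathbf n_2^T$ is $1+|\cos\lambda|$. So Lemma 6, with a sufficiently small parameter, applies at all points where

$$\min_j\ell_j(\eta)^2\ge(1+2\delta)(1+|\cos\lambda|)\rho.$$

For $\lambda\le\pi/2$ this completes Theorem 3. In the direction $\mathbf n_1+\mathbf n_2$ if $\lambda\le\pi/2$, and $\mathbf n_1-\mathbf n_2$ otherwise, the condition reads $\|\eta\|^2\ge2(1+2\delta)\rho$. Both directions point outside $\mathcal K$, which completes Theorem 4(a).

For the quadrant, $B_\mu=\operatorname{diag}(d_j/\mu_j^2)$. On the set in Theorem 4(b), the vector $(\eta_1^2,\eta_2^2)/(2a)$ ranges over a fixed compact set, and the product of its coordinates is at least $(1+\delta)^2/\pi^2$. So finitely many $\xi$ with $\xi_1\xi_2>\pi^{-2}$ suffice to give, for each such $\eta$, one with $a\xi_j\le(1-\delta/2)\eta_j^2/2$ for both $j$. Lemmas 6 and 7(b) complete the proof. ∎

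7.7. *Nonnormal observations.*

PROOF OF THEOREM 5(a). Take $\varepsilon=n^{-k/2}$, so that $\rho=\rho_n$, and fix a small $\gamma>0$. Let $\Sigma_0$ be the sample covariance of the first $\lceil\sqrt n\rceil$ observations, divided by $1+2\gamma$. By Markov's inequality with high moments,

$$(1+\gamma)\Sigma_0\le\Sigma_P\le(1+3\gamma)\Sigma_0$$

outside an event of probability $O(n^{-k})$. Condition on a value of $\Sigma_0$ satisfying these bounds.

From the remaining $n'$ observations form $Y=\sqrt{n'}\,\Sigma_0^{-1/2}\bar X=\eta+Z_n$, and transform $\mathcal R$ in the same way. Then $Z_n$ is centered with covariance $I_p+S$, where $\gamma I_p\le S\le3\gamma I_p$. Use the score $g=\tilde\kappa^\circ*h$ from the proof of Theorem 1, with both ends of the ramp increased by $2\sqrt\gamma\,a$. If $\Sigma_0$ is singular, use $g=0$.

The Fourier transform of $\tilde\kappa^\circ$ is $e^{\|\xi\|^2/2}\hat{\tilde\kappa}$. It is supported in $\|\xi\|\le a+1$ and has bounded derivatives up to order $p+2$. On that ball, the characteristic function of $-Z_n$ equals

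$$e^{-\xi^T(I_p+S)\xi/2}\{1+Q_n(i\xi)\}+O(n^{-k}),$$

with the same error bound for $p+2$ derivatives. Here $Q_n$ is a real polynomial of bounded degree with coefficients $O(n^{-1/2})$. This standard expansion needs only moments [Bhattacharya and Ranga Rao (1976), Section 9]. By (7.3) and Lemma 3,

$$Eg(Y)=(h*\kappa*\varphi_n)(\eta)+O(\varepsilon).$$

The function $\varphi_n$ is the $N_p(0,S)$ density multiplied by one plus a polynomial of bounded degree with coefficients $O(n^{-1/2})$. It is positive on the ball of radius $2\sqrt\gamma\,a$, and the integral of $|\varphi_n|$ outside that ball is $O(\varepsilon)$. The violation is therefore $O(\varepsilon)$, uniformly in $P$.

Finally, $g=h+o(1)$ and $Z_n$ has bounded variance, so $Eg(Y)=h(\eta)+o(1)$. Since $\Sigma_0\le\Sigma_P$ and $n'\sim n$, the power statement follows for small $\gamma$. ∎

PROOF OF THEOREM 5(b). Choose the natural parameter $\vartheta$ so that $\mu_0$ corresponds to 0 and the cumulant function $\Psi$ has $\nabla^2\Psi(0)=I_p$. Scale $g_1,g_2$, as functions of $\vartheta$, to have unit gradients $\mathbf n_1,\mathbf n_2$ at 0. On the span of these gradients, the inverse function theorem gives a smooth map $\vartheta(u)=u+O(\|u\|^2)$ with $g_j(\vartheta(u))=\ell_j(u)$.

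Let $\tilde\vartheta$ be its Taylor polynomial of degree $k+2$, and let $F(z)$ be the power at $\tilde\vartheta(z/\sqrt n)$, minus $\alpha$. Take $\varepsilon=Cn^{-k/2}$ with $C$ large. For large $n$, the function $F$ is holomorphic on $\|z\|\le2a^2$. Since $a^6/\sqrt n\to0$, on that ball

$$|F(z)|\le\exp\{n\Psi(\operatorname{Re}\tilde\vartheta)-n\operatorname{Re}\Psi(\tilde\vartheta)\}\le2e^{\|\operatorname{Im}z\|^2/2}.$$

The power is Lipschitz in real $\vartheta$ with constant $O(\sqrt n)$, so replacing $\vartheta$ by $\tilde\vartheta$ changes it by $o(n^{-k/2})$. Hence $F$ has violation at most $\varepsilon$ for the wedge on the real part of the ball.

The local version of Lemma 2 now gives the first assertion. The proof of Theorem 4(a) uses $F$ only on a ball of radius $O(\sqrt a)$, and gives the second. In both cases $\sqrt n$ times the distance to $\partial\mathcal R$ differs by $o(1)$ from the distance to the boundary of the wedge, and $\rho\sim\rho_n$. ∎
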